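\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The fate of cosmologies with energy exchange proportional to $1/t$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the future of Friedmann universes in which two fluids exchange energy at the rate $Q=(\alpha\rho_2-\beta\rho_1)/t$, for all positive couplings, all barotropic indices and all three signs of the curvature. Late-time laws for this two-way exchange were previously available only for two integrable families of flat models. We prove that the acceleration changes sign at most twice and that every solution has one of seven futures. Without phantom matter, all expanding flat solutions approach one explicit law of expansion, and a single number built from the parameters decides whether curved universes can approach flatness. Closed universes that recollapse are separated from those that inflate by solutions drifting through a sequence of Einstein static states. With phantom matter, we find the exact coupling needed for a flat universe to avoid the big rip.
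\end{abstract}

\section{Introduction}

This paper concerns the long-term evolution of a universe whose two material components feed one another. Models of this kind go back to Tolman \cite{tolman}. They are used to describe particle decay, black-hole evaporation and couplings between dark matter and dark energy.

The best understood interaction is a linear combination of the densities multiplied by the Hubble rate $H$. Barrow and Clifton \cite{bc} solved the flat model with this interaction and identified its power-law attractors, and its singularities were studied in \cite{ck}. Other interactions can produce oscillating closed universes \cite{cb} or endlessly recurring periods of acceleration \cite{lip}. For fluids that do not interact, a classification including curvature is given in \cite{ullrich}.

Barrow and Kittou \cite{bk} objected that a local exchange of energy should not stop when $H=0$, and replaced the factor $H$ by $1/t$. They reduced the flat model to a Li\'enard equation and applied the Chiellini integrability condition \cite{hlm} in two cases. Each case imposes two relations on the four parameters of the model. They reported intermediate inflation and logarithmic expansion, and proposed an oscillating closed model. Soni \cite{soni} has since corrected several of these calculations, and finds power-law expansion at late times in both integrable cases. For two-way exchange, these works leave open the behaviour of flat models outside the two families and the fate of curved models.

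Here we settle both questions, with no relation imposed on the parameters. If the barotropic indices satisfy $\Gamma>\gamma>0$, every expanding flat solution approaches $a\propto t^n$, where $n$ is the larger root of
\[
\frac{\alpha}{2-3\gamma n}+\frac{\beta}{2-3\Gamma n}=1 .
\]
The value of the left-hand side at $n=1$ controls the curved models. We also treat vacuum ($\gamma=0$) and phantom ($\gamma<0$) fluids, for which further behaviours appear. The main tool is the invariance of quadrants under cooperative differential equations, a standard idea in monotone dynamics \cite{hirsch}. The new observation is that the model has this structure even when curvature is present.

The paper is arranged as follows. Section \ref{s2} fixes the model. In Section \ref{s3} we obtain a pair of master equations and treat all solutions for which curvature is absent or becomes negligible. Section \ref{s4} deals with the remaining solutions and states the full classification. The last section discusses the results and their limits.

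\section{The interaction term}\label{s2}

Take a Friedmann--Robertson--Walker universe with curvature $k\in\{0,\pm1\}$, containing fluids with pressures $p_1=(\Gamma-1)\rho_1$ and $p_2=(\gamma-1)\rho_2$. With $8\pi G=c=1$, $H=\dot a/a$ and $\rho=\rho_1+\rho_2$, the equations of \cite{bk} are
\begin{gather}
3H^2+\frac{3k}{a^2}=\rho, \label{fried}\\
\dot\rho_1+3\Gamma H\rho_1=Q,\qquad \dot\rho_2+3\gamma H\rho_2=-Q,\qquad
Q=\frac{\alpha\rho_2-\beta\rho_1}{t}. \label{cons}
\end{gather}
We assume $\alpha,\beta>0$, as in the definition of the interaction in \cite{bk}. Equal indices describe a single fluid, and relabelling the fluids interchanges $\alpha$ and $\beta$. We therefore take $\Gamma>\gamma$, with no other restriction on these two real numbers.

Data are given at a time $t_0>0$, with $\rho_1,\rho_2>0$. Equations (\ref{cons}) are linear in the densities and have positive off-diagonal coefficients, so both densities stay positive. For $k\le0$ the Hubble rate cannot vanish, and we take $H>0$. For $k=1$ it may have either sign. We write $[t_0,T)$ for the maximal interval of existence, and limits refer to $t\to T$ unless stated otherwise.

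It is convenient to use
\begin{equation}
\epsilon=\frac32\,\frac{\Gamma\rho_1+\gamma\rho_2}{\rho},\qquad
r=\frac{\rho_1}{\rho_2}=\frac{\epsilon-\epsilon_2}{\epsilon_1-\epsilon},\qquad
\Omega=\frac{\rho}{3H^2}=1+\frac{k}{\dot a^2},
\end{equation}
where $\epsilon_1=3\Gamma/2$ and $\epsilon_2=3\gamma/2$, so that $\epsilon_2<\epsilon<\epsilon_1$. The Raychaudhuri equation and the conservation of total energy read
\begin{equation}
\ddot a=(1-\epsilon)\frac{\rho a}{3}=(1-\epsilon)\frac{\dot a^2+k}{a},\qquad
\frac{d}{dt}\ln(\rho a^2)=2(1-\epsilon)H. \label{ray}
\end{equation}

Suppose that $T<\infty$ and that $a$ is monotonic near $T$. If $a$ had a finite non-zero limit, (\ref{ray}) would bound $\rho$ and (\ref{fried}) would bound $\dot a$, so the solution could be continued. Hence such a solution has $a\to0$ or $a\to\infty$.

\section{The master equations}\label{s3}

Following \cite{bk}, put $x=\ln t$ and $u=tH$, and let a prime denote $d/dx$. Equations (\ref{cons}) and (\ref{ray}) give
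\begin{align}
u'&=u(1-u)+(1-\epsilon)\frac{t^2\rho}{3}, \label{mu}\\
\epsilon'&=\ell(\epsilon)-h(\epsilon)u=h(\epsilon)\,[U(\epsilon)-u], \label{me}
\end{align}
where
\begin{gather*}
\ell(\epsilon)=\alpha(\epsilon_1-\epsilon)-\beta(\epsilon-\epsilon_2),\qquad
h(\epsilon)=2(\epsilon_1-\epsilon)(\epsilon-\epsilon_2),\\
U(\epsilon)=\frac{\ell}{h}=\frac12\left[\frac{\alpha}{\epsilon-\epsilon_2}-\frac{\beta}{\epsilon_1-\epsilon}\right].
\end{gather*}
On $(\epsilon_2,\epsilon_1)$ we have $h>0$, and $dU/d\epsilon$ is bounded above by a negative constant. With $\Delta=3(\Gamma-\gamma)$, Eq.~(\ref{me}) can also be written as
\begin{equation}
r'=(1+r)(\alpha-\beta r)-\Delta ur=\Delta r\,[U(\epsilon)-u]. \label{mr}
\end{equation}
When $k=0$ we have $t^2\rho/3=u^2$, and eliminating $\epsilon$ returns the Li\'enard equation of \cite{bk}.

A flat power law $a\propto t^n$ with $n>0$ has $u=n$ and $\epsilon=1/n$. Its densities are positive when $3\gamma n<2<3\Gamma n$, and we call such $n>0$ \emph{admissible}. It solves (\ref{me}) exactly when
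\begin{equation}
\Phi(n)\equiv\frac{U(1/n)}{n}=\frac{\alpha}{2-3\gamma n}-\frac{\beta}{3\Gamma n-2}=1, \label{phi}
\end{equation}
and then $r=(2-3\gamma n)/(3\Gamma n-2)$. We shall also use the polynomial
\[
\psi(\epsilon)=\epsilon\,\ell(\epsilon)-h(\epsilon),
\]
which equals $h(\epsilon)[\Phi(1/\epsilon)-1]$ when $1/\epsilon$ is admissible. Since $\psi(\epsilon_i)=\epsilon_i\ell(\epsilon_i)$ and $\ell(\epsilon_i)\neq0$, it does not vanish identically.

We say that a solution is \emph{flattening} if $k=0$, or if $k=\pm1$ and $\dot a\to+\infty$. These are the solutions that end in expansion with $\Omega\to1$. For them $v=1/u$ is positive near $T$, and
\begin{equation}
\frac{d}{dt}\frac1H=\epsilon+\delta,\qquad v'=\epsilon-v+\delta,\qquad
\delta=\frac{k(\epsilon-1)}{\dot a^2}\to0. \label{mv}
\end{equation}
The rest of this section concerns flattening solutions.

\subsection{Convergence}\label{conv}

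Suppose first that $T<\infty$, so that $a\to\infty$. If $\gamma\ge0$, then $\rho$ decreases and $H$ is bounded, which is a contradiction. Thus $\gamma<0$. The quadratic $(1+r)(\alpha-\beta r)$ is bounded above by some $K>0$, so (\ref{mr}) gives, for $t_1<t$ close to $T$,
\begin{equation}
r(t)\le r(t_1)\left[\frac{a(t_1)}{a(t)}\right]^{\Delta}+\frac{K(T-t_1)}{t_0}. \label{rb}
\end{equation}
Letting $t\to T$ and then $t_1\to T$, we obtain $r\to0$ and $\epsilon\to\epsilon_2$. By (\ref{mv}), $1/H$ has a limit, which must be zero because $\ln a$ diverges. The solution therefore ends in a big rip,
\begin{equation}
H\sim\frac{2}{3|\gamma|(T-t)}. \label{rip}
\end{equation}

Now let $T=\infty$, and let $v_-$ and $v_+$ be the lower and upper limits of $v$. Equation (\ref{mv}) gives $\epsilon_2\le v_-\le v_+\le\epsilon_1$. We claim that $v_-=v_+$. If not, choose $c\in(v_-,v_+)$ with $\psi(c)\ne0$.

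If $\psi(c)>0$, continuity provides numbers $v_-<c_1<c_2<c$ with $\ell(c_2)-h(c_2)/c_1>0$. Take $x$ so large that $|\delta|<\min(c_2-c_1,\,c-c_2)$ from then on. The solution cannot leave the quadrant
\[
v>c_1,\qquad \epsilon>c_2,
\]
because $v'>0$ on the edge $v=c_1$ and $\epsilon'>0$ on the edge $\epsilon=c_2$. There are arbitrarily late times at which $v=c$ and $v'\ge0$. At such a time $\epsilon\ge c-\delta>c_2$, so the solution is in the quadrant. Hence $v_-\ge c_1$, a contradiction.

If $\psi(c)<0$, choose instead $c<c_2<c_1<v_+$ with $\ell(c_2)-h(c_2)/c_1<0$. For large $x$ the quadrant $v<c_1$, $\epsilon<c_2$ cannot be left, and the solution lies in it whenever $v=c$ and $v'\le0$. Hence $v_+\le c_1$, again a contradiction.

Thus $v$ has a limit $v_\infty\ge0$, and there are two possibilities.
\begin{itemize}
\item If $v_\infty>0$, then $\epsilon'$ is bounded. By (\ref{mv}), the integral of $\epsilon-v_\infty$ over $[x,x+s]$ tends to zero for each fixed $s$. Together these facts give $\epsilon\to v_\infty$. Then $\epsilon'\to\psi(v_\infty)/v_\infty$, and this limit must vanish. As $\psi$ is non-zero at a positive endpoint $\epsilon_i$, we conclude that $tH\to n=1/v_\infty$, an admissible root of (\ref{phi}). If $k\neq0$ then $a/t\to\infty$, so $n\ge1$.
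\item If $v_\infty=0$, then $u\to\infty$, and $r'\le K-\Delta ur$ gives $r\to0$. Hence $v'\to\epsilon_2$, which forces $\gamma=0$.
\end{itemize}

In the first situation, the linearisation of the flat system in the variables $(v,\epsilon)$ is
\begin{equation}
J=\begin{pmatrix}-1&1\\ hn^2& h\,dU/d\epsilon\end{pmatrix},\qquad
\operatorname{tr}J<0,\qquad \det J=hn^3\frac{d\Phi}{dn},
\end{equation}
with all functions evaluated at the root. The power law is a sink of the flat system when $d\Phi/dn>0$, and a saddle when $d\Phi/dn<0$.

Near a sink, $W=(v-1/n,\epsilon-1/n)$ obeys $W'=[J+o(1)]W+(\delta,0)$. The term $\delta$ vanishes if $k=0$, decays exponentially in $x$ if $n>1$, and is $o(|W|)$ if $n=1$. In each case $W$ decays exponentially, and integration gives
\begin{equation}
a=a_*t^n\,[1+O(t^{-\mu})] \label{power}
\end{equation}
for some $a_*,\mu>0$. For $n=1$ this makes $\dot a=ua/t$ bounded. A \emph{curved} flattening solution can therefore approach a sink only if $n>1$.

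\subsection{Case I: $\gamma>0$}

On the admissible interval, $\Phi$ increases from $-\infty$ to $+\infty$ with positive derivative. There is thus one admissible root, and it is a sink. In the notation of \cite{bk},
\[
A=\alpha+\beta-3,\quad B=3(\Gamma+\gamma),\quad C=\tfrac32(\alpha\Gamma+\beta\gamma),\quad D=\tfrac92\Gamma\gamma,
\]
Eq.~(\ref{phi}) becomes $Dn^2+(C-B)n-(A+1)=0$. This quadratic is negative at $n=2/(3\Gamma)$ and positive at $n=2/(3\gamma)$, so
\begin{equation}
n=\frac{B-C+\sqrt{(B-C)^2+4D(A+1)}}{2D}. \label{n}
\end{equation}
\emph{Every flattening solution obeys (\ref{power}) with this exponent.} For the integrable family $A=0$, $B=C$ we recover the value $n=D^{-1/2}$ found by Soni \cite{soni}.

We can also describe the beginning, if $t$ is to be the age of the universe. Suppose that a flat solution has positive densities for all $t>0$ and that $a\to0$ as $t\to0$. By (\ref{mv}), $1/H=c_0+\int_0^t\epsilon\,dt$, and $c_0=0$ since otherwise $H$ would be bounded near $t=0$. So $v$ is the time average of $\epsilon$, and it lies between $m=\inf\epsilon>0$ and $M=\sup\epsilon$. In particular,
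\[
\epsilon'\le\ell(\epsilon)-h(\epsilon)/M .
\]
If $\psi(M)<0$, then $\epsilon'$ is below a negative constant whenever $\epsilon$ is close to $M$. Following the solution backwards in $x$ would then carry $\epsilon$ above $M$. Hence $\psi(M)\ge0$, and in the same way $\psi(m)\le0$. But $\psi$ is positive on $[\epsilon_2,1/n)$ and negative on $(1/n,\epsilon_1]$, so $M\le1/n\le m$.

It follows that \emph{the exact power law is the only flat solution with positive densities and a big bang at $t=0$}. Neither intermediate inflation nor a logarithmic law can describe such a beginning.

\subsection{Case II: $\gamma=0$}

Now $\Phi$ increases from $-\infty$ to $\alpha/2$. An admissible root exists only for $\alpha>2$. It is a sink, with
\begin{equation}
n=\frac{2(\alpha+\beta-2)}{3\Gamma(\alpha-2)}. \label{nvac}
\end{equation}

Consider the other possibility, $v\to0$, for which $r\to0$ and $\epsilon\to0$. The quantity $y=t\sqrt{\rho_2/3}$ then satisfies $y\sim u\to\infty$, and (\ref{cons}) gives
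\begin{equation}
\frac{y'}{y}=1-\frac\alpha2+\frac{\beta r}{2}. \label{y}
\end{equation}
This requires $\alpha\le2$. So for $\alpha>2$ every flattening solution obeys (\ref{power}) with the exponent (\ref{nvac}), while for $\alpha\le2$ every one has $v\to0$.

To find the expansion in the latter case, put $w=ru$. From (\ref{mr}) and (\ref{mv}),
\[
w'=u\,\big[(1+r)(\alpha-\beta r)-(3\Gamma+\epsilon+\delta-v)w\big].
\]
The bracket is $\alpha+o(1)-[3\Gamma+o(1)]w$, and $\int u\,dx$ diverges, so $w\to\alpha/(3\Gamma)$. If $\alpha<2$, then $y$ grows exponentially in $x$. Hence $r=w/u$ is integrable, and (\ref{y}) gives $H\sim H_*t^{-\alpha/2}$ for some $H_*>0$. If $\alpha=2$, then $y'=\beta ry/2\to\beta/(3\Gamma)$. We arrive at
\begin{equation}
\ln a\sim
\begin{cases}
\dfrac{2H_*}{2-\alpha}\,t^{1-\alpha/2}, & \alpha<2,\\[3mm]
\dfrac{\beta}{6\Gamma}\,(\ln t)^2, & \alpha=2.
\end{cases} \label{infl}
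\end{equation}
These are intermediate \cite{bs} and logamediate \cite{bn} inflation. Models with a prescribed power-law decay of the vacuum energy were studied in \cite{oc}, and intermediate inflation driven by vacuum decay appears in \cite{cb2}. In the present model the first law in (\ref{infl}) holds exactly when $\gamma=0$ and $\alpha<2$, with an exponent fixed by the coupling.

\subsection{Case III: $\gamma<0$}

If $\Gamma\le0$, no $n$ is admissible. If $\Gamma>0$, put $Z=3\Gamma n-2>0$. Equation (\ref{phi}) becomes
\[
\alpha\Gamma=\big[2(\Gamma-\gamma)+|\gamma|Z\big]\left(1+\frac{\beta}{Z}\right).
\]
The right-hand side is strictly convex, diverges as $Z\to0$ and as $Z\to\infty$, and has minimum $\big[\sqrt{2(\Gamma-\gamma)}+\sqrt{\beta|\gamma|}\big]^2$. Admissible roots therefore exist if and only if
\begin{equation}
\Gamma>0\quad\text{and}\quad \sqrt{\alpha\Gamma}\ \ge\ \sqrt{2(\Gamma-\gamma)}+\sqrt{\beta|\gamma|}. \label{norip}
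\end{equation}

If (\ref{norip}) fails, then $\Phi(n)<1$ for all admissible $n$, and Section \ref{conv} shows that every flattening solution ends in the big rip (\ref{rip}). If it holds, the exact power laws exist for all $t>0$. If it holds strictly, there are two simple roots with $\Phi>1$ between them. The smaller root is then a sink and attracts an open set of flat solutions.

The big rip is never removed for all data. To see this, choose $d$ with $\epsilon_2<d<\min(0,\epsilon_1)$. For $k=0$ the region $\epsilon<d$, $u>\max(U(d),0)$ cannot be left. In it $u'=u(1-\epsilon u)>|d|u^2$, so $u$ blows up at a finite time.

It is known for other interactions that the decay of phantom energy can avert a big rip \cite{cglq,no}. Condition (\ref{norip}) is the exact requirement for this to be possible in the flat $1/t$ model.

\section{Curved universes}\label{s4}

Let $k=\pm1$. The behaviour of the solutions depends on the number
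\begin{equation}
\sigma=U(1)=\Phi(1)=\frac{\alpha}{2-3\gamma}-\frac{\beta}{3\Gamma-2}\qquad(\gamma<\tfrac23<\Gamma). \label{sigma}
\end{equation}
We set $\sigma=+\infty$ if $\gamma\ge2/3$, and $\sigma=-\infty$ if $\Gamma\le2/3$.

\subsection{Absence of oscillations}\label{noosc}

If $\sigma$ is infinite, $1-\epsilon$ has a fixed sign, and so has $\ddot a$. Otherwise put $\xi=u-\sigma$ and $\zeta=1-\epsilon$. Along any solution, the master equations take the form
\begin{align}
\xi'&=(1-u-\sigma)\,\xi+\frac{t^2\rho}{3}\,\zeta+\sigma(1-\sigma), \label{xi}\\
\zeta'&=h(\epsilon)\,\xi+b(x)\,\zeta,\qquad b=h(\epsilon)\,\frac{U(1)-U(\epsilon)}{1-\epsilon}, \label{zeta}
\end{align}
where $b$ extends continuously to $\epsilon=1$. We regard this as a linear system for $(\xi,\zeta)$ with continuous coefficients. Its off-diagonal coefficients are positive and its forcing term is constant, whatever the signs of $k$ and $H$.

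Suppose that $\sigma(1-\sigma)\ge0$. Then the quadrant $\xi\ge0$, $\zeta\ge0$ is forward invariant. If $\zeta$ is negative at some time and later reaches zero, then $\zeta'\ge0$ at the first such zero. By (\ref{zeta}) we have $\xi\ge0$ there, so $\zeta\ge0$ ever after. Hence the times at which $\ddot a<0$ form an interval, possibly empty. If $\sigma(1-\sigma)<0$, the same argument applied to $(-\xi,-\zeta)$ shows that the times at which $\ddot a>0$ form an interval.

Thus \emph{$\ddot a$ changes sign at most twice, and $H$ at most three times}. In particular, both $\dot a$ and $a$ are monotonic near $T$. It remains to go through their possible limits.

\subsection{Solutions in which curvature persists}

Suppose first that $T<\infty$. If $a\to\infty$, the monotonic function $\dot a$ tends to $+\infty$, and the solution is flattening. Otherwise $a\to0$, so $k=1$ and $\rho\ge3/a^2\to\infty$. This is a big crunch. The ratio $s=1/r$ obeys
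\[
s'=(1+s)(\beta-\alpha s)-\Delta|u|s,
\]
and the estimate (\ref{rb}), with $a$ replaced by $1/a$, gives $s\to0$ and $\epsilon\to\epsilon_1$. If $\Gamma<2/3$, Eq.~(\ref{ray}) would give $\rho a^2\to0$, which is impossible. If $\Gamma>2/3$, it gives $\dot a\to-\infty$, and the first equation in (\ref{mv}) yields
\begin{equation}
H\sim-\frac{2}{3\Gamma(T-t)}. \label{crunch}
\end{equation}

Now let $T=\infty$. Then $\dot a$ has a limit $L$, with $L\ge0$ because $a>0$. The case $L=\infty$ is flattening. For finite $L$ we have $a/t\to L$ and $\rho a^2\to3(L^2+k)$, and we distinguish two cases.

\medskip
\noindent\emph{(a) $L^2+k>0$.} Since $\ddot a$ is eventually of one sign and $\dot a$ converges, (\ref{ray}) gives $\int|1-\epsilon|\,dt/a<\infty$. Moreover $(1+|u|)\,dx=(a/t+|\dot a|)\,dt/a$, and $a/t+|\dot a|$ is bounded. Therefore
\begin{equation}
\int^\infty|1-\epsilon|\,(1+|u|)\,dx<\infty. \label{int}
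\end{equation}
By (\ref{me}), $|\epsilon'|$ is at most a constant times $1+|u|$. So $(1-\epsilon)^2$ has an integrable derivative and converges, and (\ref{int}) shows that its limit is zero. In particular $\epsilon_2\le1\le\epsilon_1$. Next,
\[
\epsilon'=\ell(1)-h(1)u+O\big(|1-\epsilon|(1+|u|)\big).
\]
Integrating and using (\ref{int}), we find that $\ell(1)\ln t-h(1)\ln a$ has a finite limit. This is impossible if $\epsilon_1=1$ or $\epsilon_2=1$, for then $h(1)=0\ne\ell(1)$. Hence $\sigma=\ell(1)/h(1)$ is finite, and
\begin{equation}
a\sim a_*t^{\sigma},\qquad \frac{\rho_1}{\rho_2}\to\frac{2-3\gamma}{3\Gamma-2}, \label{drift}
\end{equation}
for some $a_*>0$.

Comparison with $a/t\to L$ leaves two alternatives. If $L>0$, then $\sigma=1$, and the universe coasts with $\Omega\to1+k/L^2$. Exact solutions of this type are $a=Lt$, $\epsilon=1$; compare the interacting power-law models of \cite{cmms}. If $L=0$, then $k=1$ and $\sigma<1$. In this case $\rho a^2\to3$ and $(\rho+3p_1+3p_2)/\rho\to0$, which are the two conditions for an Einstein static universe. The radius nevertheless drifts as $t^\sigma$, and we call these solutions \emph{quasi-static}.

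\medskip
\noindent\emph{(b) $L^2+k=0$.} Here $k=-1$ and $L=1$, so the solution approaches the Milne universe, with $u\to1$ and $\Omega\to0$. We show that this requires $\sigma>1$.

Since $\dot a>1$ tends monotonically to $1$, we have $\epsilon\ge1$ at late times, and so $\Gamma>2/3$. If $\gamma\ge2/3$ there is nothing more to prove. Otherwise $r$ is bounded away from zero, and (\ref{mr}) shows that
\[
\int^x[U(\epsilon)-1]\,dx=\ln\frac at+\frac{\ln r}{\Delta}+\text{const}
\]
is bounded below. If $\sigma\le1$, then $U(\epsilon)-1\le U(\epsilon)-U(1)\le-c(\epsilon-1)$ for some $c>0$. Hence $\int(\epsilon-1)\,dx<\infty$, and (\ref{ray}) gives $\rho a^2$ a positive limit. This contradicts $L^2+k=0$.

\subsection{The classification}

All possibilities have now been examined, and we can collect them.

\medskip
\noindent\textbf{Theorem.} \emph{Let $\alpha,\beta>0$ and $\Gamma>\gamma$. For every solution of (\ref{fried})--(\ref{cons}) with data as in Section \ref{s2}, $\ddot a$ changes sign at most twice, and exactly one of the following occurs.}
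\begin{enumerate}
\item \emph{Power law:} $T=\infty$, $\Omega\to1$ and $tH\to n$, an admissible root of (\ref{phi}). If $k\neq0$, then $n\ge1$.
\item \emph{Intermediate or logamediate inflation} (\ref{infl}), with $\Omega\to1$. This requires $\gamma=0$ and $\alpha\le2$.
\item \emph{Big rip} (\ref{rip}). This requires $\gamma<0$.
\item \emph{Milne expansion:} $a\sim t$ and $\Omega\to0$. This requires $k=-1$ and $\sigma>1$.
\item \emph{Coasting:} $a\sim Lt$ and $\Omega\to1+k/L^2>0$. This requires $k\ne0$ and $\sigma=1$.
\item \emph{Quasi-static evolution} (\ref{drift}), with $\dot a\to0$. This requires $k=1$ and $-\infty<\sigma<1$.
\item \emph{Big crunch} at a finite time. This requires $k=1$ and $\Gamma\ge2/3$.
\end{enumerate}
\emph{For $\gamma\ge0$, let $F$ be the one law (\ref{power}) or (\ref{infl}) selected by the parameters in Section \ref{s3}. The possible futures are then:}
\begin{center}
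\begin{tabular}{c|ccc}
 & $\sigma<1$ & $\sigma=1$ & $\sigma>1$\\ \hline
$k=0$ & $F$ & $F$ & $F$\\
$k=-1$ & $F$ & coasting & Milne\\
$k=+1$ & $F$, quasi-static or crunch & coasting or crunch & crunch
\end{tabular}
\end{center}
\emph{If $\gamma<0$ and (\ref{norip}) fails, every flat or open solution ends in a big rip.}
\medskip

The argument of Section \ref{noosc} does not use $k\ne0$, so only the table and the last sentence need further comment. Let $\gamma\ge0$. When an admissible root exists, the monotonicity of $\Phi$ and the bounds $3\gamma n<2<3\Gamma n$ show that $n>1$ exactly when $\sigma<1$. When none exists, we have $\gamma=0$ and $\sigma<\alpha/2\le1$. A curved solution approaches a sink only if $n>1$, so no curved solution is flattening when $\sigma\ge1$. The table now follows from the list by elimination. Finally, if $\gamma<0$ and (\ref{norip}) fails, then there is no admissible root and $\sigma<1$. For $k\le0$ this leaves only the big rip.

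\subsection{The threshold of recollapse}

Take $k=1$ and $-\infty<\sigma<1$. The data at time $t_0$ are the triples $(a,\dot a,\epsilon)$ in the connected set $(0,\infty)\times\mathbb R\times(\epsilon_2,\epsilon_1)$. We show that crunching, flattening and quasi-static solutions all exist, and that the last kind separates the other two.

Fix $u_0<\min(\sigma,0)$ and consider the open regions
\[
\mathcal C=\{u<u_0,\ \epsilon>1\},\qquad \mathcal F=\{u>1,\ \epsilon<1\}.
\]
Neither can be left. Indeed, $\epsilon'=h(1)(\sigma-u)$ on $\epsilon=1$, while (\ref{mu}) gives $u'<0$ for $u=u_0$, $\epsilon\ge1$, and $u'>0$ for $u=1$, $\epsilon<1$.

In $\mathcal C$ the scale factor is decreasing and concave, so the solution crunches. Conversely, every crunching solution enters $\mathcal C$, by (\ref{crunch}) and $\epsilon\to\epsilon_1>1$. This also shows that crunches occur for $\sigma=1$.

In $\mathcal F$ the velocity $\dot a$ is positive and increasing, so by the theorem the solution is flattening. Conversely, a flattening solution has $\ddot a\ge0$ near $T$, with strict inequality at times arbitrarily close to $T$. Since $d(t\dot a-a)/dt=t\ddot a$ and $\dot a\to\infty$, we eventually have $u>1$. So the solution enters $\mathcal F$.

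By continuous dependence, the crunching data and the flattening data form disjoint, non-empty open sets. \emph{Every path of initial data from one set to the other therefore contains a quasi-static solution.}

These solutions are exceptional. In conformal time, $d\eta=dt/a$, and with $\theta=\dot a$ and $\lambda=a/t$, the equations become
\[
\frac{d\theta}{d\eta}=(1-\epsilon)(1+\theta^2),\qquad
\frac{d\epsilon}{d\eta}=\lambda\ell(\epsilon)-\theta h(\epsilon),\qquad
\frac{d\lambda}{d\eta}=\lambda(\theta-\lambda).
\]
A quasi-static solution has $\eta\to\infty$ and tends to the equilibrium $(\theta,\epsilon,\lambda)=(0,1,0)$, where the eigenvalues are $0$ and $\pm\sqrt{h(1)}$. The centre-stable manifold theorem \cite{shub} states that all forward orbits remaining sufficiently close to an equilibrium lie in a local $C^1$ manifold, whose dimension is the number of eigenvalues with non-positive real part. Here that dimension is two. The quasi-static data lie in the preimages of this surface under the flow at integer times, and so have measure zero.

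\subsection{A toy model}

For dust and vacuum energy ($\Gamma=1$, $\gamma=0$) we have $\sigma=\alpha/2-\beta$. If $\alpha>2+2\beta$, every closed universe collapses and every open one approaches the Milne model, despite the vacuum component. If $\alpha<2+2\beta$, every open universe and an open set of closed ones approach flatness.

For example, let $\alpha=3$ and $\beta=1$. The flattening solutions have $a\sim a_*t^{4/3}$ and $\rho_1/\rho_2\to1$. Between them and the crunching solutions lie closed universes that expand forever, with $a\sim a_*t^{1/2}$, $\rho_1/\rho_2\to2$ and $\Omega\to\infty$. If instead $\alpha<2\beta$, the threshold solutions contract forever, and their density diverges only after an infinite proper time.

The oscillating model of \cite{bk} has $\alpha=0$ and $\beta<0$, so it lies outside our hypotheses. We note, however, that for $\alpha=0$ Eq.~(\ref{cons}) gives $\rho_1a^{3\Gamma}\propto t^{-\beta}$. The explicit curved solutions of \cite{bk,soni} use $e^{-\beta\eta}$ in place of this factor, and the two are proportional only when $a=t$.

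\section{Discussion}

We have classified the future evolution of the two-fluid model with $Q=(\alpha\rho_2-\beta\rho_1)/t$ for all positive couplings and all curvatures. The late-time power laws known for the integrable families turn out to hold whenever both barotropic indices are positive, with the exponent (\ref{n}). Intermediate inflation arises at late times only for a slowly decaying vacuum. For a phantom fluid, (\ref{norip}) decides whether any expanding flat universe can escape the big rip.

In curved universes the exchange cannot sustain oscillations. Without phantom matter, it can drive a curved universe to flatness if and only if $\sigma<1$. The same number is the exponent of the quasi-static solutions, which play the part that the Einstein static universe plays for dust and a cosmological constant.

Two extensions follow directly. First, add to a flat model a separately conserved fluid with positive density $\rho_3$ and index $\gamma_3>0$, such as baryons or radiation, and put $\nu=3\gamma_3/2$. The substitutions $\tilde a\propto a^\nu$, $\tilde\rho_i=\nu^2\rho_i$, $\tilde\Gamma=\Gamma/\nu$ and $\tilde\gamma=\gamma/\nu$, normalised so that $\nu^2\rho_3=3/\tilde a^2$, give our equations with $k=-1$. The theorem therefore classifies these three-fluid models too. For $\gamma>0$, the third fluid becomes negligible exactly when $n>2/(3\gamma_3)$.

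Second, consider a non-linear interaction $Q=\rho\,\phi(\rho_1/\rho)/t$, where $\phi$ is analytic on $[0,1]$ and $\phi(0)>0>\phi(1)$. This replaces $\ell$ by $(\epsilon_1-\epsilon_2)\phi$. Section \ref{noosc} and the proof that $v$ and $\epsilon$ converge use only the smoothness of $\ell$, its signs at the endpoints, and the finiteness of the set of zeros of $\psi$. So $\ddot a$ still changes sign at most twice, and for $\gamma>0$ every expanding flat solution still has $tH\to n$ for some exact power law, although there may now be several.

We have not obtained the general solution in closed form. Where several futures are possible for the same parameters, we have not given a formula for the boundaries between them. Vanishing or negative couplings, and perturbations of these backgrounds, remain to be studied.

\end{document}
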